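\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\rr{\mathfrak r}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\begin{document}
\title[Basic Dolbeault cohomology via Laurent series]{Basic Dolbeault cohomology of manifolds with torus action via Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krutowski and Panov on the canonical foliation of a complex manifold with maximal torus action: the basic Dolbeault cohomology is concentrated on the diagonal, is a quotient of the Stanley--Reisner ring by linear forms, and gives a Hodge decomposition. We expand basic holomorphic forms in Laurent series on the toric charts. The nonconstant terms contribute nothing because a hemisphere is contractible, and the constant terms are computed by a Koszul complex. No K\"ahler geometry, elliptic theory or blow-up is involved.
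\end{abstract}

\maketitle

\section{Introduction}
\emph{Complex manifolds with maximal torus action} are compact connected complex manifolds $M$ on which a compact torus $G$ acts effectively by biholomorphisms, with $\dim G+\dim G_x=\dim_\R M$ at some point~$x$. They were classified by Ishida~\cite{ishida}. Examples are nonsingular complete toric varieties, LVM- and LVMB-manifolds~\cite{meer,bosio}, and complex moment-angle manifolds~\cite{pu}.

Such a manifold determines a complete simplicial fan $\Sigma$ and carries a \emph{canonical holomorphic foliation}~$\F$. For a moment-angle manifold with rational data, the leaf space is the toric variety of~$\Sigma$. In general the leaves are not closed, and the basic forms of $\F$ stand in for forms on the missing variety.

Battaglia and Zaffran~\cite{bz} asked whether the basic cohomology ring is given by the Danilov--Jurkiewicz formula, and whether the basic Hodge numbers vanish off the diagonal. Ishida~\cite{ishida-towards} obtained both properties for polytopal~$\Sigma$, where $\F$ is transversely K\"ahler. The de Rham ring for an arbitrary fan was found by Ishida, Krutowski and Panov~\cite{ikp}. Krutowski and Panov~\cite[Theorems~4.11, 4.12 and~5.1]{kp} then established the Hodge decomposition and computed the basic Dolbeault ring in full generality.

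The proof in~\cite{kp} is a reduction to the polytopal case. The fan is made polytopal by stellar subdivisions, which are realised by foliated blow-ups. Injectivity of the induced map in cohomology comes from Molino's structure theory and from El Kacimi-Alaoui's Serre duality for basic forms~\cite{kacimi}. The conclusion then rests on transverse K\"ahler Hodge theory, on the results of \cite{ishida-towards} and~\cite{ikp}, and on a transverse equivalence between $M$ and a moment-angle manifold.

Here we compute the cohomology directly, for all $M$ at once (Theorems~\ref{hodge} and~\ref{ring}). None of the results in the previous paragraph is needed, and the de Rham ring of~\cite{ikp} comes out as a consequence. Besides the quotient description of~$M$ and standard homological algebra, we use the solvability of the $\bar\partial$-equation on $\C^k\times(\C^\times)^l$, Laurent expansions and the nerve theorem. Two observations make this possible. First, on a toric chart the basic forms are the invariants of a \emph{compact} group of rotations, even when the leaves are not closed. Hence the charts are acyclic. Second, the contribution of a Laurent monomial to the \v Cech complex depends only on finitely many signs. Hence no question of convergence arises in cohomology.

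What remains is a calculation on the fan, and its ideas are classical. Splitting the \v Cech complex of a toric variety by characters goes back to Demazure~\cite{demazure}, and to Danilov~\cite[\S12]{danilov} for differential forms. The cohomology of the constant terms was studied for arbitrary fans by Brion~\cite[\S1]{brion}, who related it to Koszul homology. We include proofs of everything we need from this theory. Mayer--Vietoris arguments for basic forms occur in~\cite{bz}. The closest recent work is that of Katzarkov, Lee, Lupercio and Meersseman~\cite{kllm}. They use Laurent series, \v Cech complexes and a contractibility argument for nonzero exponents to compute the \emph{ordinary} Dolbeault groups of a class of polytopal LVM-manifolds, and they quote the basic ring from~\cite{kp}.

Section~\ref{prelim} fixes the notation, Section~\ref{fans} contains the calculation on the fan, and Section~\ref{basic} proves the theorems. The statement of \cite[Theorem~4.11]{kp} also records that $\F$ is a \emph{Fujiki foliation}. Our argument does not pass through this property, and we verify it separately in Section~\ref{fujiki}.

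\section{Preliminaries: maximal torus actions and their foliations}\label{prelim}

Let $G$ be a compact torus of dimension~$d$, and let $G^\C\cong(\C^\times)^d$ be its complexification. We write $\g\cong\R^d$ for the real span of the lattice of one-parameter subgroups, so that $\g^\C$ is the Lie algebra of $G^\C$ and $G=\exp(i\g)$.

\begin{constr}\label{quot}
Take a nonsingular fan $\Delta$ in $\g$ and a complex subspace $\h\subset\g^\C$. Set $\rr=\re\h$ and $N=\g/\rr\cong\R^n$, and let $\pi\colon\g\to N$ be the projection. Assume that
\begin{itemize}
\item[(a)] $\re\colon\h\to\rr$ is bijective;
\item[(b)] $\pi$ is injective on the support of $\Delta$, and the images of the cones form a complete fan~$\Sigma$.
\end{itemize}
Then $H=\exp\h$ acts freely and properly on the toric variety $V$ of~$\Delta$, and $M=V/H$ is a complex manifold with maximal action of~$G$. By~\cite[Theorems~7.9 and~8.2]{ishida}, every complex manifold with maximal torus action has this form. The \emph{canonical foliation} $\F$ consists of the orbits of $R=\exp(i\rr)\subset G$.
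\end{constr}

Let $b_1,\ldots,b_m$ be the primitive generators of the rays of $\Delta$, and put $a_j=\pi(b_j)$. For $\sigma\in\Sigma$ we write $j\in\sigma$ if $a_j$ is one of the generators of~$\sigma$. These sets of indices form a simplicial complex~$\K$. Its \emph{Stanley--Reisner ring} is $\C[\K]=\C[v_1,\ldots,v_m]/I_\K$, where $I_\K$ is generated by the monomials whose support is not in~$\K$. We denote by $J$ the ideal generated by the linear forms
\[
  \sum_{j=1}^m\langle u,a_j\rangle v_j,\qquad u\in N^*.
\]

\emph{Complex moment-angle manifolds} $\mathcal Z_\K$ are the case when $\Delta$ consists of coordinate cones in~$\R^d$, so that $V$ is a complement $U(\K)$ of coordinate subspaces in $\C^d$~\cite{pu}. Coordinate rays missing from $\Delta$ are usually added to $\K$ as \emph{ghost vertices}. Their variables lie in $I_\K$, so this does not change~$\C[\K]/J$.

A form on $M$ is \emph{basic} if it is $R$-invariant and vanishes under contraction with vectors tangent to the leaves. We write $H^r_\F(M;\C)$ and $H^{p,q}_\F(M)$ for the cohomology of smooth complex basic forms with respect to $d$ and~$\bar\partial$.

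Each $\sigma\in\Sigma$ gives an affine toric chart $V_\sigma\subset V$ and a $G$-invariant open set $M_\sigma=V_\sigma/H$. These sets cover $M$, and $M_\sigma\cap M_{\sigma'}=M_{\sigma\cap\sigma'}$. By~(a) we have $\rr^\C=\h\oplus i\rr$. So pullback identifies the basic forms on $M_\sigma$ with the forms on $V_\sigma$ that are basic for the action of $R^\C=\exp\rr^\C$.

\section{\v Cech cohomology of a fan}\label{fans}

A \emph{coefficient system} $F$ on $\Sigma$ consists of complex vector spaces $F(\sigma)$, $\sigma\in\Sigma$, and compatible restriction maps $F(\sigma)\to F(\sigma')$ for $\sigma'\subset\sigma$. Let $\mu_1,\mu_2,\ldots$ be the maximal cones. We denote by $H^*(\Sigma;F)$ the cohomology of the \v Cech complex
\[
  C^k(F)=\bigoplus_{j_0<\cdots<j_k}F(\mu_{j_0}\cap\cdots\cap\mu_{j_k}).
\]
The functor $F\mapsto C^*(F)$ is exact. If $F$ is a system of graded algebras, then $C^*(F)$ has the usual product
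\[
  (\alpha\beta)_{j_0\ldots j_{k+l}}=(-1)^{l|\alpha|}\,
  \alpha_{j_0\ldots j_k}\,\beta_{j_k\ldots j_{k+l}},
\]
where $|\alpha|$ is the degree of the values of~$\alpha$. The next lemma is the standard comparison of \v Cech and de Rham cohomology, cf.~\cite[\S8 and \S14]{bt}.

\begin{lemma}\label{compare}
Let $E=\bigoplus_{p,q\ge0}E^{p,q}$ be a system of differential bigraded algebras with differential of bidegree $(0,1)$, and let $F^p=\Ker(E^{p,0}\to E^{p,1})$. Assume that
\begin{itemize}
\item[(a)] each complex $E^{p,*}(\sigma)$ is exact in positive degrees;
\item[(b)] $H^k(\Sigma;E^{p,q})=0$ for $k>0$.
\end{itemize}
Then $\bigoplus_{p,q}H^q(\Sigma;F^p)$ is isomorphic, as a bigraded algebra, to the cohomology of the differential algebra $H^0(\Sigma;E)$.
\end{lemma}
\begin{proof}
The total complex of $C^*(E)$ contains $C^*(F)$ and $H^0(\Sigma;E)$ as differential subalgebras. The first inclusion is a quasi-isomorphism by~(a), and the second by~(b).
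\end{proof}

\begin{constr}
For $\tau\in\Sigma$, let $\tau^\perp$ be its annihilator in $N^*_\C=N^*\otimes\C$. For $u\in N^*$ define a system $L^p_u$ by
\[
  L^p_u(\sigma)=
  \begin{cases}
    \Lambda^p(\sigma\cap\Ker u)^\perp&\text{if $u\ge0$ on $\sigma$},\\
    0&\text{otherwise}.
  \end{cases}
\]
The restriction maps are inclusions of subspaces of $\Lambda^pN^*_\C$. This system depends only on the signs ($+$, $0$ or $-$) of the numbers $\langle u,a_j\rangle$. For $u=0$ we get the system of algebras $L^*_0(\sigma)=\Lambda^*\sigma^\perp$.
\end{constr}

We use the \emph{nerve theorem} in the following form~\cite[Theorem~10.6]{bjorner}: if a finite regular cell complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

\begin{lemma}\label{hemisphere}
We have $H^q(\Sigma;L^p_u)=0$ if $u\ne0$, and also if $u=0$ and $q<p$.
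\end{lemma}
\begin{proof}
For a cone $\tau\in\Sigma$ contained in $\Ker u$, let $\C_{u,\tau}$ be the system equal to $\C$ on the cones $\sigma$ with $\sigma\cap\{u\le0\}=\tau$ and to zero on all other cones, with identity maps between nonzero values. Keeping only the values of $L^p_u$ on cones with $\dim(\sigma\cap\Ker u)\le k$, for $k=0,\ldots,n$, gives a filtration by subsystems. Its quotients are direct sums of the systems $\Lambda^p\tau^\perp\otimes\C_{u,\tau}$. It is enough to prove the vanishing for these.

The images $\bar\sigma$ of the cones $\sigma\supset\tau$ form a complete simplicial fan in $N/\langle\tau\rangle$. Choose a Euclidean norm there and put
\[
  D=\{x\in N/\langle\tau\rangle\colon |x|=1,\ \langle u,x\rangle\le0\}.
\]
For $\sigma\supset\tau$ we have $\C_{u,\tau}(\sigma)=0$ exactly when $\bar\sigma$ meets~$D$. Thus $C^*(\C_{u,\tau})$ is the relative cochain complex of a pair $(X,Y)$, where $X$ is the full simplex on the set of maximal cones $\mu\supset\tau$, and $Y$ is the nerve of the cover of $D$ by the sets $\bar\mu\cap D$. Nonempty intersections of these sets are convex spherical polytopes, so $Y\simeq D$. Therefore
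\begin{equation}\label{nerve}
  H^q(\Sigma;\C_{u,\tau})\cong\widetilde H^{q-1}(D;\C),
\end{equation}
with the convention $\widetilde H^{-1}(\varnothing;\C)=\C$.

If $u\ne0$, then $D$ is a closed hemisphere and \eqref{nerve} vanishes. If $u=0$, then $D$ is the whole sphere and \eqref{nerve} is nonzero only for $q=\dim\tau^\perp$. In that degree $\Lambda^p\tau^\perp=0$ whenever $p>q$.
\end{proof}

\begin{lemma}\label{koszul}
We have $H^q(\Sigma;L^p_0)=0$ for $q>p$. There is an isomorphism of algebras $\bigoplus_pH^p(\Sigma;L^p_0)\cong\C[\K]/J$, with the $v_j$ in degree $p=1$.
\end{lemma}
\begin{proof}
Consider the system of Koszul algebras
\[
  E(\sigma)=\Lambda^*N^*_\C\otimes\C[v_j\colon j\in\sigma],\qquad
  du=\sum_{j\in\sigma}\langle u,a_j\rangle v_j,\quad dv_j=0,
\]
where $u\in N^*_\C$ has bidegree $(1,0)$ and $v_j$ has bidegree $(1,1)$. Restriction to a face sets the superfluous variables to zero. We check the assumptions of Lemma~\ref{compare}.

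(a) Complete a basis of $\sigma^\perp$ by elements $u_j$, $j\in\sigma$, dual to the generators of~$\sigma$. Then $du_j=v_j$, so $E(\sigma)$ is the tensor product of $\Lambda^*\sigma^\perp$ and of the algebras $\Lambda[u_j]\otimes\C[v_j]$, each of which has cohomology~$\C$. Hence (a) holds with $F^p=L^p_0$.

(b) A monomial in the $v_j$ whose support spans a cone $\tau\in\Sigma$ gives a system equal to $\C$ on the cones containing $\tau$ and to zero elsewhere. Its \v Cech complex is the cochain complex of a full simplex, with cohomology $\C$ in degree zero. Each $E^{p,q}$ is a direct sum of such systems. Hence (b) holds, and $H^0(\Sigma;E)=\Lambda^*N^*_\C\otimes\C[\K]$.

The part of this algebra of bidegree $(p,q)$ is $\Lambda^{p-q}N^*_\C\otimes\C[\K]_q$, where the subscript is the polynomial degree. It vanishes for $q>p$. The diagonal part is $\C[\K]$, and the coboundaries in it form the ideal~$J$.
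\end{proof}

\section{Basic Dolbeault cohomology of the canonical foliations}\label{basic}

Let $A^{p,q}(\sigma)$ be the space of smooth basic $(p,q)$-forms on~$M_\sigma$, and let $\Omega^p(\sigma)\subset A^{p,0}(\sigma)$ consist of the holomorphic ones. These are coefficient systems on~$\Sigma$.

\subsection{Toric charts}

\begin{lemma}\label{charts}
There are isomorphisms $H^{p,q}_\F(M)\cong H^q(\Sigma;\Omega^p)$ compatible with products.
\end{lemma}
\begin{proof}
The algebra $H^0(\Sigma;A)$ consists of the basic forms on~$M$, so it suffices to check the assumptions of Lemma~\ref{compare} for $(A,\bar\partial)$.

(a) Choose a maximal cone containing~$\sigma$, and extend its $n$ vectors $b_j$ to a basis of the lattice. In the corresponding coordinates
\[
  V_\sigma=W\times(\C^\times)^{d-n},\qquad W=\C^k\times(\C^\times)^{n-k},\quad k=\dim\sigma.
\]
The subspace $\rr$ is complementary to the first $n$ basis vectors, so $\rr=\{(Bt,t)\colon t\in\R^{d-n}\}$ for a \emph{real} matrix~$B$. Consider the covering
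\[
  W\times\C^{d-n}\to V_\sigma,\qquad (w,t)\mapsto(e^{Bt}w,\,e^t),
\]
where exponentials and products are taken coordinatewise. The action of $\rr^\C$ lifts to translations in~$t$, and the deck transformations are
\[
  (w,t)\mapsto(e^{-2\pi iBl}w,\ t+2\pi il),\qquad l\in\Z^{d-n}.
\]
Hence $A^{*,*}(\sigma)$ is the complex of forms on $W$ invariant under the rotations $e^{2\pi iBl}$, or equivalently under the closure $\Gamma\subset T^n$ of this group of rotations. As $W$ is pseudoconvex, every $\bar\partial$-closed $(p,q)$-form on $W$ with $q>0$ has a smooth primitive~\cite[Corollary~4.2.6]{hormander}. If the form is invariant, averaging over $\Gamma$ gives an invariant primitive.

(b) Average over $G$ a partition of unity subordinate to the cover of $M$ by the invariant sets $M_{\mu_j}$. The resulting functions $\rho_j$ are basic, because $R\subset G$. So the usual homotopy $(h\alpha)_{j_1\ldots j_k}=\sum_j\rho_j\alpha_{jj_1\ldots j_k}$, written for alternating cochains, acts on $C^*(A^{p,q})$ and proves exactness in positive degrees.
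\end{proof}

\subsection{Laurent series}
We regard $\Lambda^p(\g^\C)^*$ as the space of invariant holomorphic $p$-forms on~$G^\C$. It has a basis of products of the forms $dz_j/z_j$, and it contains $\Lambda^pN^*_\C$. Every holomorphic $p$-form on $G^\C$ has a unique, absolutely convergent expansion
\begin{equation}\label{series}
  \alpha=\sum_u z^u\alpha_u,\qquad\alpha_u\in\Lambda^p(\g^\C)^*,
\end{equation}
where $u$ runs over the character lattice in~$\g^*$. Let $P$ be the intersection of this lattice with $N^*$, the annihilator of~$\rr$. It may be zero.

\begin{lemma}\label{laurent}
The inclusion $L^*_0\subset\Omega^*$ of the invariant forms induces an isomorphism of algebras $H^*(\Sigma;L^*_0)\cong H^*(\Sigma;\Omega^*)$.
\end{lemma}
\begin{proof}
We restrict forms on $V_\sigma$ to the dense subset~$G^\C$. The form~\eqref{series} is $R^\C$-invariant exactly when all its exponents lie in~$P$. It vanishes under contraction with $\rr^\C$ exactly when all $\alpha_u$ lie in $\Lambda^pN^*_\C$.

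Assume both conditions, and use coordinates in which $V_\sigma$ is obtained from $G^\C$ by allowing the $z_j$ with $j\in\sigma$ to vanish. Then $\alpha$ extends holomorphically to $V_\sigma$ if and only if each monomial $z^u\bigwedge_{i\in I}dz_i/z_i$ occurring in it does. Such a monomial has no pole along $z_j=0$ when $\langle u,a_j\rangle>0$, or when $\langle u,a_j\rangle=0$ and $j\notin I$, and in no other case. So the condition is that, for each $j\in\sigma$, the coefficient $\alpha_u$ is zero if $\langle u,a_j\rangle<0$, and is killed by contraction with $a_j$ if $\langle u,a_j\rangle=0$. We have shown that
\[
  \Omega^p(\sigma)=\Bigl\{\sum_{u\in P}z^u\alpha_u\text{ convergent on }G^\C\colon\
  \alpha_u\in L^p_u(\sigma)\Bigr\}.
\]

Divide $P$ into finitely many classes $[u]$ according to the signs of the numbers $\langle u,a_j\rangle$, $j=1,\ldots,m$. Let $\mathcal O_{[u]}$ be the space of scalar Laurent series which converge on $G^\C$ and have all exponents in~$[u]$. A subseries of an absolutely convergent series converges, so we get a \emph{finite} direct sum of coefficient systems
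\[
  \Omega^p=\bigoplus_{[u]}\mathcal O_{[u]}\otimes L^p_u.
\]
The vectors $a_j$ span $N$, so $[0]=\{0\}$ and the corresponding summand is~$L^p_0$. All other summands have zero cohomology by Lemma~\ref{hemisphere}.
\end{proof}

\subsection{Basic Dolbeault cohomology}
Lemmas~\ref{charts} and~\ref{laurent} give isomorphisms, compatible with products,
\begin{equation}\label{main}
  H^{p,q}_\F(M)\cong H^q(\Sigma;L^p_0).
\end{equation}

\begin{thm}\label{hodge}
Let $M$ be a complex manifold with maximal torus action, for example a complex moment-angle manifold, and let $\F$ be its canonical foliation. Then $H^{p,q}_\F(M)=0$ for $p\ne q$, and there is a Hodge decomposition
\[
  H^r_\F(M;\C)=\bigoplus_{p+q=r}H^{p,q}_\F(M).
\]
More precisely, $H^r_\F(M;\C)=0$ for odd $r$, every class in $H^{2p}_\F(M;\C)$ contains a closed basic $(p,p)$-form, and taking the Dolbeault class of this form is a well-defined isomorphism $H^{2p}_\F(M;\C)\to H^{p,p}_\F(M)$.
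\end{thm}
\begin{proof}
By~\eqref{main}, the group $H^{p,q}_\F(M)$ vanishes for $q<p$ by Lemma~\ref{hemisphere}, and for $q>p$ by Lemma~\ref{koszul}.

Let $\Phi^p$ be the space of basic forms on $M$ of holomorphic degree at least~$p$. The spectral sequence of this filtration has $E_1^{p,q}=H^{p,q}_\F(M)$, which lies on the diagonal, so it degenerates. Hence the odd cohomology vanishes, every class in $H^{2p}_\F(M;\C)$ has a representative $\alpha\in\Phi^p$, and the Dolbeault class of the $(p,p)$-component of $\alpha$ gives an isomorphism onto $H^{p,p}_\F(M)$.

By conjugation, the same class has a representative $\alpha'\in\overline{\Phi^p}$. Write $\alpha-\alpha'=d\beta$. Since $\beta$ has degree $2p-1$, it splits as $\beta_1+\beta_2$ with $\beta_1\in\Phi^p$ and $\beta_2\in\overline{\Phi^p}$. The representative $\alpha-d\beta_1=\alpha'+d\beta_2$ lies in $\Phi^p\cap\overline{\Phi^p}$, so it has type $(p,p)$.
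\end{proof}

\begin{thm}\label{ring}
For $M$ and $\F$ as above, there are isomorphisms of algebras
\[
  H^*_\F(M;\C)\cong H^{*,*}_\F(M)\cong\C[v_1,\ldots,v_m]/(I_\K+J),
  \qquad v_j\in H^{1,1}_\F(M).
\]
\end{thm}
\begin{proof}
The first is the isomorphism of Theorem~\ref{hodge}, which respects products of closed forms. The second follows from~\eqref{main}, Lemma~\ref{koszul} and the vanishing off the diagonal.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{hodge} shows that the Fr\"olicher spectral sequence of basic forms degenerates at $E_1$ and that the Hodge filtration is opposite to its conjugate. By~\cite[(5.21)]{dgms} this is equivalent to the basic $\partial\bar\partial$-lemma. That lemma is the property of $\F$ from which \cite[Theorem~6.1]{kp} derives a model for the ordinary Dolbeault cohomology of~$\mathcal Z_\K$.
\end{rmk}

\section{The Fujiki property}\label{fujiki}

Nothing above depends on this section. A holomorphic foliation of complex codimension $n$ is \emph{homologically orientable} if its basic cohomology in degree $2n$ is nonzero. Following~\cite{kp}, a homologically orientable Hermitian foliation is called \emph{Fujiki} if it is the image, under a surjective holomorphic foliated map, of a homologically orientable transversely K\"ahler foliation on a compact complex manifold.

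We use the fact that the canonical foliation of a complex moment-angle manifold with polytopal fan is transversely K\"ahler~\cite[Proposition~4.4]{puv}. The polytope and the complex structure below are chosen as in~\cite[Theorems~4.9 and~4.10]{kp}, but a single monomial map replaces the sequence of blow-ups.

\begin{proposition}
The canonical foliation of any complex manifold $M$ with maximal torus action is a Fujiki foliation.
\end{proposition}
\begin{proof}
A $G$-invariant Hermitian metric on $M$ makes $\F$ Hermitian. Since $L^n_0\cong\C_{0,\{0\}}$, formulas \eqref{nerve} and~\eqref{main} give $H^{2n}_\F(M;\C)\cong\C$. Thus every canonical foliation is homologically orientable. It remains to construct the map, and we may assume $n>0$.

The hyperplanes spanned by the $(n-1)$-dimensional cones of $\Sigma$ define a refinement of $\Sigma$ which is the normal fan of a zonotope. Its barycentric subdivision is simplicial, and is still polytopal because stellar subdivisions preserve polytopality. So there is a simplicial polytope $Q\subset N$, with $0$ in its interior, each proper face of which lies in a cone of~$\Sigma$. These properties persist if each vertex of $Q$ is moved slightly within the smallest cone $\sigma\in\Sigma$ containing it. After such a move and a dilation, each vertex has the form $\pi(c_k)$, where $c_k$ is a nonnegative integer combination of the $b_j$, $j\in\sigma$.

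Let $\K'$ be the boundary complex of~$Q$. Append further lattice vectors $c_k$, as ghost vertices of $\K'$, so that the map $\varphi\colon\R^{m'}\to\g$, $e_k\mapsto c_k$, is onto and has even-dimensional kernel. Choose a linear section $s$ of $\varphi$ and a complex subspace $\h_0\subset(\Ker\varphi)^\C$ which $\re$ maps bijectively onto $\Ker\varphi$. Put $\h'=s^\C(\h)\oplus\h_0$. Then $\re$ maps $\h'$ bijectively onto $\Ker(\pi\varphi)$, so $\h'$ defines a complex moment-angle manifold $\mathcal Z_{\K'}$. Its fan consists of the cones over the faces of~$Q$, so its foliation is transversely K\"ahler.

The map $\varphi$ is integral and sends each coordinate cone of $\K'$ into a cone of~$\Delta$. It therefore defines a toric morphism $U(\K')\to V$. Since $\varphi^\C(\h')=\h$, this morphism descends to a holomorphic foliated map $\mathcal Z_{\K'}\to M$. The image is compact and contains the dense orbit $G^\C/H$, so it is all of~$M$.
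\end{proof}

\end{document}
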